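\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsfonts}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\der}[2]{{\rm Der}({#1},{#2})}
\newcommand{\om}[1]{\Omega_1({#1})}
\newcommand{\di}[1]{{\rm d}({#1})}
\newcommand{\F}{\mathbb F}
\newcommand{\Z}{\mathbb Z}

\begin{document}
\title[Non-inner automorphisms fixing the Frattini subgroup]
{Sharp bounds for non-inner automorphisms of order $p$ fixing the Frattini subgroup}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Every non-abelian finite $p$-group $G$ is now known to have a non-inner automorphism of order $p$. We study when such an automorphism can be chosen to fix $\Phi(G)$ elementwise. Let $d$ be the minimum number of generators of $G$ and let $m=\lfloor d(p-1)/2\rfloor$. We prove that this is possible whenever $\Omega_1(Z(\Phi(G)))\leq Z_m(G)$, and that $m$ cannot be replaced by $m+1$ for any $p$ and any $d\geq2$. The least nilpotency class in which it can fail is $p$ for $d=2$, and in general it is
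$$d(p-1)/2+d\log_dp+O(1+\log_dp),$$
with an absolute implied constant. In class at most $3$ it can fail if and only if $(p,d)$ is $(2,2)$, $(2,3)$ or $(3,2)$. The last case corrects a theorem of Abdollahi and Ghoraishi.
\end{abstract}
\maketitle

\section{Introduction}
Gasch\"utz \cite{G} showed in 1966 that a non-abelian finite $p$-group $G$ has a non-inner automorphism whose order is a power of $p$, and Berkovich asked whether order $p$ can always be achieved (Problem 4.13 of \cite{Kbook}). K{\i}zmaz \cite{Ki} has recently proved that it can. Much of the earlier work aimed at a stronger conclusion, namely that the automorphism also fixes $\Phi(G)$ elementwise. Let us call a non-abelian finite $p$-group $G$ \emph{exceptional} if this conclusion fails, that is, if every automorphism of order $p$ fixing $\Phi(G)$ elementwise is inner.

The group $G$ is not exceptional if $C_G(Z(\Phi(G)))\neq\Phi(G)$ \cite{DS}, if $G$ is regular \cite{S,DS}, or if $p$ is odd and either $G$ has class $2$ \cite{L} or $G/Z(G)$ is powerful \cite{A}. The regular case covers all groups of class less than $p$. Further conditions are given in \cite{Gh}; see also \cite{Gh2}, which we have not been able to consult. In the other direction, Liebeck \cite{L} found an exceptional $2$-group of class $2$.

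The closest work to ours is that of Abdollahi and Ghoraishi \cite{AG}; see also \cite{AGW}. By counting derivations they showed that $G$ is not exceptional if $\om{Z(\Phi(G))}\leq Z_3(G)$ and either $p>3$, or $p=3$ and $\di G>3$. Their main theorems assert the same for groups of class $3$ when $p$ is odd, and when $p=2$ and $\di G>4$.

We extend these results to arbitrary class and show how far they can go. Put
$$m=\lfloor d(p-1)/2\rfloor ,$$
and let $c(p,d)$ be the least class of an exceptional $p$-group with $\di G=d$.
\begin{enumerate}
\item If $\di G=d$ and $\om{Z(\Phi(G))}\leq Z_m(G)$, then $G$ is not exceptional. The index $m$ is best possible for every $p$ and every $d\geq 2$ (Theorem \ref{main1}).
\item We have $c(p,2)=p$ and $c(p,d)=d(p-1)/2+d\log_dp+O(1+\log_dp)$ (Theorem \ref{main2}). For each prime $p$ this gives $c(p,d)$ up to a bounded error. We do not determine its exact value for general $d\geq3$.
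\item We have $c(p,d)\leq3$ if and only if $(p,d)$ is $(2,2)$, $(2,3)$ or $(3,2)$ (Theorem \ref{main3}).
\end{enumerate}
In particular, Theorem 4.4 of \cite{AG} does not hold for $2$-generator $3$-groups. Remark \ref{gap} gives a counterexample of order $3^9$ and locates the step that fails.

In Section 2 we use the Sperner property of a product of chains to bound from below the socle layers of a module with few derivations. In Section 3 we apply this to $\om{Z(\Phi(G))}$, comparing derivations with inner derivations as in \cite{AG}. In Section 4 we construct modules which show that the index $m$ is sharp, and in Section 5 we construct exceptional groups. Section 6 contains the three main theorems.

All modules are right modules and are written additively, also when they are subgroups of a multiplicative group. We write $\di G$, $\Phi(G)$, $Z_i(G)$ and $\gamma_i(G)$ for the minimum number of generators, the Frattini subgroup and the terms of the upper and lower central series. For an abelian $p$-group $M$, $\om M$ is the subgroup of elements of order dividing $p$. If $M$ is a $V$-module, $M^V$ is its group of fixed points and $\der VM$ is the group of derivations. The derivation \emph{induced by} $u\in M$ is $x\mapsto u(x-1)$.

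\section{\bf An Estimate for Modules with Few Derivations}
Let $V=\langle x_1\rangle\times\dots\times\langle x_d\rangle$ be elementary abelian of order $p^d$. Put $y_i=x_i-1$ and
$$R=\F_pV=\F_p[y_1,\dots,y_d]/(y_1^p,\dots,y_d^p),\qquad J=(y_1,\dots,y_d).$$
Let $R_j$ be the homogeneous component of degree $j$, let $h_j=\dim R_j$ and let $s=d(p-1)$. Thus $m=\lfloor s/2\rfloor$, and $h_j>0$ exactly when $0\leq j\leq s$.

We use the following standard facts. Free $R$-modules are injective and have trivial first cohomology, and the injective hull of a finite $R$-module $A$ is free of rank $\dim A^V$. Multiplication $R_j\times R_{s-j}\to R_s$ is a perfect pairing, so $h_j=h_{s-j}$ and the annihilator of $J^j$ is $J^{s+1-j}$. The sequence $(h_j)$ is log-concave, being a convolution of log-concave sequences without internal zeros. Finally, by \cite{BTK}, the nonzero monomials of $R$ can be partitioned into chains under divisibility, each consisting of one monomial of each degree $j,j+1,\dots,s-j$ for some $j$.

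In the rest of this section $d\geq2$.

\begin{lem}\label{middle}
We have $h_m\leq p^{d-1}$ and $h_m-h_{m-1}\geq p^{d-4}/d^3$.
\end{lem}
\begin{proof}
A monomial of given degree is determined by $d-1$ of its exponents, which gives the first inequality.

Let $W$ be the simple $\mathfrak{sl}_2(\mathbb C)$-module of dimension $p$. The $h_j$ are the weight multiplicities of $W^{\otimes d}$. Hence $\Delta_d=h_m-h_{m-1}$ is the multiplicity in $W^{\otimes d}$ of the trivial module if $s$ is even, and of the simple module of dimension $2$ if $s$ is odd. Let $\mu_i$ be the multiplicity in $W^{\otimes e}$ of the simple module of dimension $i$, so that $\mu_i=0$ for $i>ep$. Since $W$ is self-dual, $\Delta_{2e}=\sum\mu_i^2$. By the Cauchy--Schwarz inequality,
$$p^{2e}=\Big(\sum i\mu_i\Big)^2\leq (ep)^3\Delta_{2e}.$$
It remains to note that $\Delta_{2e+1}\geq\Delta_{2e}$ for $e\geq1$. For odd $p$ this holds because $W$ is a summand of $W\otimes W$. For $p=2$, each trivial summand of $W^{\otimes 2e}$ gives a summand $W$ of $W^{\otimes(2e+1)}$.
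\end{proof}

The next lemma is a version for modules of Watanabe's bound on the number of generators of an ideal by the size of an antichain \cite{W}.

\begin{lem}\label{sperner}
Let $F=R^r$ and $i\geq s/2$. If $U$ is a submodule of $FJ^i$, then $\dim U/UJ\leq rh_i$.
\end{lem}
\begin{proof}
Let $e_1,\dots,e_r$ be a basis of $F$. Order the elements $e_\sigma\mu$, where $\mu$ is a nonzero monomial, first by the degree of $\mu$, then lexicographically by $\mu$, and then by $\sigma$. For $0\neq v\in F$ let ${\rm in}(v)$ be the least of these elements occurring in $v$. For a subspace $X$ of $F$, the set ${\rm in}(X)=\{{\rm in}(v)\mid 0\neq v\in X\}$ has $\dim X$ elements.

If ${\rm in}(v)\mu\neq0$, then ${\rm in}(v\mu)={\rm in}(v)\mu$. So every element of ${\rm in}(U)$ which is not minimal under divisibility lies in ${\rm in}(UJ)$, and $\dim U/UJ$ is at most the number of minimal elements. Partition each of the $r$ copies of the set of monomials into chains as above. A chain contains at most one minimal element of ${\rm in}(U)$. If it contains one, it reaches degree at least $i\geq s/2$, and so it has a member of degree exactly $i$. There are $rh_i$ such chains.
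\end{proof}

\begin{lem}\label{layers}
Let $A$ be a nonzero finite $R$-module with $\dim\der VA\leq\dim A$. Put $r=\dim A^V$ and $A_j=\{a\in A\mid aJ^j=0\}$. Then
\begin{enumerate}
\item $A$ is isomorphic to the kernel of an endomorphism of $R^r$ whose matrix has all its entries in $J$;
\item $\dim A_{m+1}/A_m\geq r(h_m-h_{m-1})$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) The derivations induced by elements of $A$ form a space of dimension $\dim A-r$, so $\dim H^1(V,A)\leq r$. Embed $A$ in its injective hull $F=R^r$. Since $A^V=F^V$ and $H^1(V,F)=0$, we have $(F/A)^V\cong H^1(V,A)$. Hence $F/A$ also embeds in $R^r$, and we obtain an endomorphism $T$ of $F$ with kernel $A$. Its entries lie in $J$, because it kills $F^V=FJ^s$.

(2) Put $i=s-m$. Then $A_{m+1}=A\cap FJ^i$ and $A_m=A\cap FJ^{i+1}$. The module $U=T(FJ^i)$ lies in $FJ^{i+1}$, and
$$U/UJ\cong FJ^i/(FJ^{i+1}+A_{m+1}).$$
Lemma \ref{sperner} gives $rh_i-\dim A_{m+1}/A_m\leq rh_{i+1}$. As $h_i=h_m$ and $h_{i+1}=h_{m-1}$, the result follows.
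\end{proof}

\section{\bf Automorphisms of Order $p$ Fixing $\Phi(G)$}
In this section $G$ is a non-abelian finite $p$-group, and
$$d=\di G,\qquad V=G/\Phi(G),\qquad M=Z(\Phi(G)),\qquad A=\om M .$$
The group $V$ acts on $M$ by conjugation, and in the notation of Lemma \ref{layers} we have $A_j=A\cap Z_j(G)$. The first lemma is well known; compare Lemma 3.2 of \cite{AG}.

\begin{lem}\label{crit}
The group $G$ is exceptional if and only if $C_G(\Phi(G))\leq\Phi(G)$ and every derivation $V\to A$ is induced by an element of $M$.
\end{lem}
\begin{proof}
The theorem of Deaconescu and Silberberg \cite{DS} says that an exceptional group satisfies $C_G(M)=\Phi(G)$. So in either direction we may assume that $C_G(\Phi(G))=M$.

Suppose that an automorphism $\alpha$ fixes $\Phi(G)$ elementwise. Then $g$ and $g^\alpha$ act in the same way on $\Phi(G)$, so $g^{-1}g^\alpha\in M$. Sending $\alpha$ to the map $g\Phi(G)\mapsto g^{-1}g^\alpha$ gives an isomorphism from the group of these automorphisms onto $\der VM$. The automorphisms with $\alpha^p=1$ correspond to $\der VA$. An inner automorphism fixes $\Phi(G)$ elementwise exactly when it is conjugation by some $u\in M$, and then it corresponds to the derivation induced by $-u$.
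\end{proof}

\begin{thm}\label{lower}
Suppose that $G$ is exceptional, of class $c$, and let $r=\di{Z(G)}$. Then
\begin{enumerate}
\item $\dim\der VA\leq\dim A$ and $\dim A^V=r$;
\item $\dim A_{m+1}/A_m\geq r(h_m-h_{m-1})>0$;
\item $c>m$ and $c\geq m+(d-4)\log_dp+\log_dr-3$.
\end{enumerate}
\end{thm}
\begin{proof}
By Lemma \ref{crit}, $Z(G)\leq M$ and $\der VA$ embeds in $M/Z(G)$. Hence $A^V=\om{Z(G)}$ and $\dim\der VA\leq\di M=\dim A$. This proves (1). Part (2) follows from Lemmas \ref{layers} and \ref{middle}.

By (2), $k=c-m$ is positive. The group $G/Z_m(G)$ has class $k$, and by Witt's formula its $i$th lower central factor is generated by at most $d^i/i$ elements. So each of its subgroups is generated by at most $\sum_{i=1}^kd^i/i\leq d^k$ elements. Applying this to the image of $A$, we get
$$d^k\geq r(h_m-h_{m-1})\geq rp^{d-4}/d^3,$$
which gives (3).
\end{proof}

\section{\bf Modules Attaining the Bound}
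In view of Lemma \ref{layers}, we look for a square matrix over $J$ whose kernel is killed by $J^{m+1}$. We shall use a matrix of linear forms. Its size affects the class of the groups in Section 5, so we need a size polynomial in $p$ and $d$. For exterior algebras in characteristic zero, matrices of this kind appear in \cite{La,DM}.

Let $d,a,b\geq0$ and $j$ be integers. Call $(d,j,a,b)$ \emph{good} if there are a field $K$ of characteristic $p$ and $b\times a$ matrices $C_1,\dots,C_d$ over $K$ such that
$$T=C_1y_1+\dots+C_dy_d:\ K^a\otimes R_j\longrightarrow K^b\otimes R_{j+1}$$
is injective. Here $R$ has $d$ variables and the tensor products are over $\F_p$. Injectivity means that some maximal minor is nonzero. So a quadruple is good if and only if $T$ is injective for \emph{generic} matrices, whose entries are independent indeterminates. It is trivially good if $a=0$ or $h_j=0$.

\begin{lem}\label{step}
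Let $d\geq1$, and let $\rho_{-1},\rho_0,\dots,\rho_{p-1}$ be integers between $0$ and $\min(a,b)$ with $\rho_{-1}=\rho_{p-1}=0$. If $(d-1,\,j-t,\,a-\rho_t,\,b-\rho_{t-1})$ is good for all $0\leq t\leq p-1$, then $(d,j,a,b)$ is good.
\end{lem}
\begin{proof}
Let $C_1,\dots,C_{d-1}$ be generic $b\times a$ matrices, let $K$ be the field generated by their entries, and put $T'=\sum_{i<d}C_iy_i$. Let $\varepsilon$ be a further indeterminate. Let $C_d$ have $(\sigma,\sigma)$ entry $\varepsilon^{2\sigma}$ for $1\leq\sigma\leq\min(a,b)$ and zeros elsewhere.

Suppose that $Tv=0$ for some nonzero $v\in K(\varepsilon)^a\otimes R_j$. Write
$$v=\sum_{t=0}^{p-1}\varepsilon^{\varphi_t}w_ty_d^t,\qquad \varphi_0=0,\quad \varphi_{t+1}=\varphi_t+2\rho_t+1,$$
where $w_t$ is a vector of forms of degree $j-t$ in $y_1,\dots,y_{d-1}$. After scaling $v$ we may assume that all coefficients of the $w_t$ lie in $K[\varepsilon]$ and that not all are divisible by $\varepsilon$. With $w_{-1}=0$, the equation $Tv=0$ becomes
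\begin{equation}\label{eqs}
T'w_t+\varepsilon^{-2\rho_{t-1}-1}C_dw_{t-1}=0\qquad(0\leq t\leq p-1).
\end{equation}
The $(\sigma,\sigma)$ entry of $\varepsilon^{-2\rho_t-1}C_d$ is a negative power of $\varepsilon$ if $\sigma\leq\rho_t$, and a positive power otherwise.

Let $\bar w_t$ be the reduction of $w_t$ modulo $\varepsilon$. The first $\rho_t$ coordinates of $\bar w_t$ vanish: for $t<p-1$ this follows from \eqref{eqs} with $t+1$ in place of $t$, and $\rho_{p-1}=0$. By \eqref{eqs} itself, the last $b-\rho_{t-1}$ coordinates of $T'\bar w_t$ vanish. Now the submatrices of $C_1,\dots,C_{d-1}$ formed by the last $b-\rho_{t-1}$ rows and the last $a-\rho_t$ columns are generic. The hypothesis therefore gives $\bar w_t=0$ for all $t$, a contradiction.
\end{proof}

The choice of the $\rho_t$ below is modelled on the product theorem for the normalized matching property \cite{H,HK}.

\begin{lem}\label{good}
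Let $0\leq j<s$. The quadruple $(d,j,a,b)$ is good in each of the following cases.
\begin{enumerate}
\item $b\geq ah_j/h_{j+1}+d$.
\item $p=2$, $a=d-j$ and $b=j+1$.
\end{enumerate}
\end{lem}
\begin{proof}
We use induction on $d$. For $d=0$ there is no admissible $j$.

(1) Let $g_t$ be the number of nonzero monomials of degree $j-t$ in $y_1,\dots,y_{d-1}$. Then $h_j=\sum_{t=0}^{p-1}g_t$ and $h_{j+1}=\sum_{t=0}^{p-1}g_{t-1}$. Put
$$\beta=\frac{ah_j}{h_{j+1}},\qquad D_t=\sum_{\tau=0}^t(ag_\tau-\beta g_{\tau-1})\quad(-1\leq t\leq p-1),$$
so that $D_{-1}=D_{p-1}=0$. We claim that
\begin{equation}\label{flow}
0\leq D_t\leq\min(a,\beta)\,g_t .
\end{equation}
By log-concavity,
$$h_{j+1}D_t=a\sum_{0\leq\tau\leq t<\tau'\leq p-1}(g_\tau g_{\tau'-1}-g_{\tau-1}g_{\tau'})\geq0 .$$
For $t\geq0$ put $S=g_0+\dots+g_{t-1}$. Since $S\leq h_j$ and $h_{j+1}\leq h_j+g_{-1}$, we have $Sh_{j+1}\leq h_j(S+g_{-1})$. Hence $D_t-ag_t=aS-\beta(S+g_{-1})\leq0$. Finally, $D_t-\beta g_t=D_{t+1}-ag_{t+1}\leq0$ for $t<p-1$. This proves \eqref{flow}.

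Put $\theta_t=D_t/g_t$ if $g_t>0$ and $\theta_t=0$ otherwise, and let $\rho_t=\lceil\theta_t\rceil$. By \eqref{flow} we have $0\leq\rho_t\leq\min(a,b)$ and $D_t=\theta_tg_t$ for all $t$. Also $\rho_{-1}=\rho_{p-1}=0$ and
$$(a-\theta_t)g_t=(\beta-\theta_{t-1})g_{t-1}\qquad(0\leq t\leq p-1).$$
Consider the $t$th quadruple in Lemma \ref{step}. If $g_t=0$, it is trivially good. If $g_t>0$ and $g_{t-1}=0$, then $\rho_t=a$, and again it is trivially good. Otherwise $0\leq j-t<(d-1)(p-1)$ and
$$b-\rho_{t-1}\geq\beta-\theta_{t-1}+d-1\geq(a-\rho_t)\frac{g_t}{g_{t-1}}+d-1,$$
so it is good by induction. Now Lemma \ref{step} applies.

(2) Apply Lemma \ref{step} with $\rho_0=1$. The two quadruples are $(d-1,j,d-1-j,j+1)$ and $(d-1,j-1,d-j,j)$. Each is good either trivially or by induction.
\end{proof}

\begin{lem}\label{matrix}
Let $d\geq3$. There are a positive integer $r\leq4d^5p^3$ and $r\times r$ matrices $C_i$ over $\F_p$ such that the kernel of $T=\sum C_iy_i$ on $F=R^r$ lies in $FJ^{s-m}$.
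\end{lem}
\begin{proof}
Put $j=s-m-1$. If $s$ is even, then $j=m-1$; we take $n=d^4p^3$, and Lemma \ref{middle} gives $n(1-h_{m-1}/h_m)\geq d$. If $s$ is odd, then $p=2$, $d=2m+1$ and $j=m$; we take $n=m+1$. In both cases $(d,j,n,n)$ is good by Lemma \ref{good}.

Thus some maximal minor of the generic map is a nonzero polynomial over $\F_p$. Its degree is $nh_j\leq d^4p^{d+2}<p^{4d}$, so it does not vanish identically on the field $K$ of order $p^{4d}$. Choose matrices over $K$ for which it is nonzero, and regard $K^n$ as $\F_p^r$ with $r=4dn$.

The resulting homogeneous endomorphism $T$ of $F$ is injective in degree $j$. It is then injective in all lower degrees, since no nonzero homogeneous element of degree less than $s$ is killed by all the $y_i$.
\end{proof}

\begin{lem}\label{module}
Let $d\geq3$. There is a faithful $V$-module $M_0$ of $p$-power order such that
\begin{enumerate}
\item $M_0$ is generated by at most $4d^5p^{d+3}$ elements;
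\item $M_0$ is killed by every product of $m+1$ factors of the form $x_i-1$;
\item every derivation $V\to\om{M_0}$ is induced by an element of $M_0$.
\end{enumerate}
\end{lem}
\begin{proof}
Take $r$, $F$ and $T$ from Lemma \ref{matrix}. Let $\omega=(y_1\cdots y_d)^{p-1}$, so that $F^V=\F_p^r\,\omega$. Let $V$ act trivially on $\Xi=(\Z/p^2\Z)^r$, and write $\bar\xi$ for the reduction of $\xi\in\Xi$ modulo $p$. Define
$$N=\{(u,\xi)\in F\oplus\Xi\mid Tu=\bar\xi\omega\},\qquad N_0=\{(\bar\xi\omega,-p\xi)\mid\xi\in\Xi\}.$$
These are $V$-modules with $N_0\leq N$, and we put $M_0=N/N_0$. The projection $N\to F$ has kernel of order $p^r=|N_0|$. So $|M_0|\leq|F|=p^{rp^d}$, which gives (1).

The map $u\mapsto(u,0)$ embeds $\ker T$ in $M_0$. In $M_0$ we have
$$p(u,\xi)=(Tu,0),\qquad (u,\xi)(x-1)=(u(x-1),0)\quad(x\in V).$$
If $Tu=0$, then $\xi=p\eta$ for some $\eta$, and $(u,\xi)=(u+\bar\eta\omega,0)$ in $M_0$. Hence $\om{M_0}$ is the image of $\ker T$.

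Since $T$ is homogeneous of degree one, the first coordinates of the elements of $N$ form the module $\ker T+FJ^{s-1}$. It lies in $FJ^{s-m}$, which gives (2). If $1\neq x\in V$, then $x-1\notin J^2$, so $x$ acts nontrivially on $FJ^{s-1}$. Thus $M_0$ is faithful.

A derivation $V\to\ker T$ is induced by some $u\in F$, because $H^1(V,F)=0$. Then $(Tu)(x-1)=0$ for all $x\in V$, so $Tu=\bar\xi\omega$ for some $\xi\in\Xi$. The element $(u,\xi)$ of $M_0$ induces the given derivation. This proves (3).
\end{proof}

\section{\bf Construction of Exceptional $p$-Groups}
We first realize $M_0$ as a normal subgroup of an infinite nilpotent group. We then pass to a quotient whose centre lies in $M_0$.

\begin{lem}\label{centre}
Let $H$ be a finitely generated nilpotent group and let $M_0$ be a normal subgroup such that $H/M_0$ is torsion-free. Put $Z=M_0\cap Z(H)$. Then $H$ has a normal subgroup $K$ such that $K\cap M_0=1$ and $Z(H/K)=ZK/K$.
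\end{lem}
\begin{proof}
Let $M_0=H_0\leq H_1\leq\dots\leq H_n=H$ be the preimage of the upper central series of $H/M_0$. The upper central factors of a torsion-free nilpotent group are torsion-free \cite[Section 5.2]{R}, so each $H_{i+1}/H_i$ is free abelian. We construct normal subgroups $K_i$ of $H$ such that
$$K_i\leq H_i,\qquad K_i\cap M_0=1,\qquad \{h\in H_i\mid[h,H]\leq K_i\}=ZK_i .$$
Then $K=K_n$ is as required.

Take $K_0=1$. Given $K_i$, let $Y=\{h\in H_{i+1}\mid[h,H]\leq K_i\}$. The group $Y/K_i$ is central in $H/K_i$. Since $Y\cap H_i=ZK_i$, the group $Y/ZK_i$ embeds in $H_{i+1}/H_i$ and is free abelian. Hence
$$Y/K_i=ZK_i/K_i\times K_{i+1}/K_i$$
for some subgroup $K_{i+1}$, which is normal in $H$. We have $K_{i+1}\cap H_i=K_i$, and so $K_{i+1}\cap M_0=1$. If $h\in H_{i+1}$ and $[h,H]\leq K_{i+1}$, then $[h,H]\leq K_{i+1}\cap H_i=K_i$, so $h\in Y=ZK_{i+1}$. The reverse inclusion is clear.
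\end{proof}

For $\ell\geq1$ put $O_\ell=\Z[Y_1,\dots,Y_d]/(Y_1,\dots,Y_d)^\ell$. The next construction is a variant of the Magnus embedding.

\begin{lem}\label{free}
Let $d\geq3$, $k\geq2$ and $\ell\geq1$. There is a nilpotent group $H=\langle g_1,\dots,g_d\rangle$ of class at most $k+\ell+1$ with an abelian normal subgroup $U$ such that
\begin{enumerate}
\item $H/U$ is torsion-free;
\item $U$ is a free $O_\ell$-module of rank at least $(d-1)^k/(2k)$, on which $g_i$ acts as $1+Y_i$.
\end{enumerate}
\end{lem}
\begin{proof}
Let $E$ be the free associative ring $\Z\langle X_2,\dots,X_d\rangle$ modulo the monomials of degree greater than $k$. Let $L$ be the additive span of the Lie monomials of degree $k$. Then $L$ is a direct summand of the additive group of $E$, and its rank $w$ is given by Witt's formula; see \cite{Re}. With $q=d-1$, that formula yields
$$kw\geq q^k-\sum_{1\leq i\leq k/2}q^i\geq q^k-2q^{k/2}+2\geq q^k/2 .$$

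The ring $P=E\otimes_{\Z}O_{\ell+1}$ is additively free and is graded in degrees $0,\dots,k+\ell$. Let $P_+$ be its part of positive degree. Let $\Gamma$ be the group of matrices
$$(v,u):=\begin{pmatrix}1&v\\0&u\end{pmatrix},\qquad v\in P,\quad u\in1+P_+ .$$
A product of $k+\ell+2$ matrices of the form $g-1$ with $g\in\Gamma$ is zero, so $\Gamma$ has class at most $k+\ell+1$. We identify $v\in P$ with $(v,1)$. Then $P$ is an abelian normal subgroup of $\Gamma$, and $(v,u)$ acts on it as right multiplication by $u$. The quotient $\Gamma/P\cong1+P_+$ is torsion-free, as one sees from the lowest homogeneous term of $u^n-1$.

Let $U=L\otimes Y_1O_{\ell+1}$. This is an ideal of $P$ and an additive direct summand, so $\Gamma/U$ is torsion-free. It is killed by all the $X_i$. Since $Y_1O_{\ell+1}\cong O_\ell$, it is a free $O_\ell$-module of rank $w$. Put
$$u_1=1+Y_1,\qquad u_i=(1+X_i)(1+Y_i)\quad(i\geq2).$$
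Let $H$ be generated by $g_2=(1,u_2)$ and the elements $g_i=(0,u_i)$ for $i\neq2$. Then $g_i$ acts on $U$ as $1+Y_i$, and it only remains to show that $U\leq H$.

We have $g_1g_2=(1,u_1u_2)$ and $g_2g_1=(u_1,u_1u_2)$, so $[g_2,g_1]=Y_1\in H\cap P$. Let $\lambda$ be a Lie monomial of degree $k$ in $X_2,\dots,X_d$, and let $g$ be the corresponding group commutator in $g_2,\dots,g_d$. As the $Y_i$ are central in $P$ and $k\geq2$, the second coordinate of $g$ is $1+\lambda$. Thus $H$ contains $[g_2,g_1,g]=\lambda Y_1$. The $H$-conjugates of these elements generate $U$.
\end{proof}

\begin{thm}\label{upper}
Let $d\geq3$, and let $k\geq2$ be an integer with $(d-1)^k\geq8kd^5p^{d+3}$. There is an exceptional $p$-group $G$ of class at most $m+k+2$ such that $\di G=d$ and $\om{Z(\Phi(G))}\leq Z_{m+1}(G)$.
\end{thm}
\begin{proof}
Take $M_0$ from Lemma \ref{module}, and take $H$ and $U$ from Lemma \ref{free} with $\ell=m+1$. Letting $Y_i$ act as $x_i-1$ makes $M_0$ an $O_\ell$-module. By the choice of $k$, we have $M_0\cong U/U_0$ for some submodule $U_0$. Apply Lemma \ref{centre} to $H/U_0$. We obtain a group $G$ of class at most $m+k+2$, generated by the images of the $g_i$, with a normal subgroup $M_0$ on which $g_i$ acts as $x_i$, and such that
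$$Z(G)\leq M_0 .$$
In a nilpotent group, the exponent of each upper central factor divides that of the centre \cite[Section 5.2]{R}. As $G$ is finitely generated, it is a finite $p$-group.

Since $M_0$ is faithful, $G/C_G(M_0)\cong V$. But $G$ is generated by $d$ elements, so $\di G=d$ and $\Phi(G)=C_G(M_0)$. Consequently $G$ is non-abelian, $M_0\leq Z(\Phi(G))$, and $C_G(\Phi(G))\leq C_G(M_0)=\Phi(G)$.

Let $A=\om{Z(\Phi(G))}$ and $A_0=\om{M_0}$. Suppose that $A\neq A_0$. Then some $a\in A\setminus A_0$ is fixed by $V$ modulo $A_0$. The derivation induced by $a$ takes values in $A_0$, so it is also induced by some $u\in M_0$. Now $a-u\in Z(G)\leq M_0$, whence $a\in A\cap M_0=A_0$, a contradiction.

Thus $A=A_0$. By Lemmas \ref{module}(3) and \ref{crit}, $G$ is exceptional. By Lemma \ref{module}(2), $A\leq Z_{m+1}(G)$.
\end{proof}

For $d=2$, and for $(p,d)=(2,3)$, there are small explicit examples.

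\begin{thm}\label{small}
For every prime $p$ there is an exceptional group $G$ of order $p^{3p}$ and class $p$ with $\di G=2$. There is also an exceptional group $G$ of order $2^{13}$ and class $3$ with $\di G=3$.
\end{thm}
\begin{proof}
Let either $n=1$, or $n=p=2$. Put
$$O=\Z[Y_1,\dots,Y_n]/(Y_1^p,\dots,Y_n^p),\qquad B=O/p(p-Y_1)O .$$
On the monomial basis of $O$, multiplication by $p-Y_1$ is triangular with diagonal entries $p$. So $B$ is a local ring of order $p^{2p^n}$ with maximal ideal $\mathfrak n=(p,Y_1,\dots,Y_n)$, and
\begin{equation}\label{omega}
\om B=(p-Y_1)B\cong O/pO
\end{equation}
as $O$-modules. Let $\omega=(Y_1\cdots Y_n)^{p-1}$ and $z=(p-Y_1)\omega=p\omega$. By \eqref{omega}, $z$ has order $p$ and generates the annihilator of $\mathfrak n$. Also $\omega\notin pB$, since $B/pB=O/pO$. Note that $pY_1=p^2$ in $B$.

Let $Q$ be the group generated by the units $1+Y_i$ of $B$, and let $q$ be the order of $1+Y_n$. We claim that
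\begin{equation}\label{unit}
q\geq p^2\qquad\text{and}\qquad(1+Y_n)^{q/p}=1+z .
\end{equation}
If $n=1$, then $z=p^p$, $p^{p-1}Y_1=z$ and $p^{p-1}Y_1^2=0$. Since $p^{p-1}$ divides $\binom{p^{p-1}}{i}$ for $0<i<p$, we get $(1+Y_1)^{p^{p-1}}=1+z$ and $q=p^p$. If $n=p=2$, then $B=B_1\oplus B_1Y_2$, where $B_1$ is the ring for $n=1$. In $B_1$ the elements $1$ and $Y_1$ have additive orders $8$ and $4$. As $(1+Y_1)^i(1+Y_2)^j=(1+iY_1)(1+jY_2)$, the group $Q$ is the direct product of $\langle1+Y_1\rangle$, of order $4$, and $\langle1+Y_2\rangle$, of order $q=8$. Moreover $z=4Y_2$. This proves \eqref{unit}.

Let the free abelian group on $g_1,\dots,g_n$ act on $B$, with $g_i$ acting as $1+Y_i$. Let $G$ be the quotient of the semidirect product by the relation $g_n^q=\omega$, together with $g_1^4=1$ if $n=2$. The relators are central, $B$ embeds in $G$, and $G/B\cong Q$ acts faithfully on $B$. For $i\geq1$ we have $\gamma_{i+1}(G)=(Y_1,\dots,Y_n)^iB$, so $G$ has class $n(p-1)+1$. Since $G/\mathfrak n\cong(B/\mathfrak n)\times Q$, we have $\di G=n+1$ and
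$$\Phi(G)=\mathfrak n\,\langle g_1^p,\dots,g_n^p\rangle .$$
So $G$ has the stated order, class and number of generators.

Let $t=g_n^{q/p}$. By \eqref{unit}, $t\in Z(\Phi(G))$. An element of $C_G(\Phi(G))$ centralizes $\mathfrak n$, so it acts on $B$ as a power of $1+z$. Hence $C_G(\Phi(G))=C\langle t\rangle$, where $C=C_B(\Phi(G))$. No unit of $B$ is fixed by $g_n^p$, so $C\leq\mathfrak n$. Thus $C_G(\Phi(G))\leq\Phi(G)$.

For $\beta\in C$ and $0<i<p$, the $p$th power of $\beta t^i$ is $p\beta+i\omega$, which is nonzero because $\omega\notin pB$. Also $\om B\leq C$ by \eqref{omega}. Therefore $A=\om{Z(\Phi(G))}$ equals $\om B$.

Write $b$ for the element $1$ of the ring $B$, and use bars for images in $V=G/\Phi(G)$. Then $V=\langle\bar b\rangle\times V_1$, where $V_1=\langle\bar g_1,\dots,\bar g_n\rangle$. The element $\bar b$ acts trivially on $A$, and $A$ is a free $\F_pV_1$-module by \eqref{omega}.

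Let $\delta\in\der VA$. After subtracting a derivation induced by an element of $A$, we may assume that $\delta$ vanishes on $V_1$. As $\bar b$ commutes with $V_1$, it follows that $\delta(\bar b)\in A^{V_1}=\langle z\rangle$. Since $[b,t]=z$ and $[g_i,t]=1$, the derivation $\delta$ is induced by a power of $t$. By Lemma \ref{crit}, $G$ is exceptional.
\end{proof}

\section{\bf The Class of an Exceptional $p$-Group}

\begin{thm}\label{main1}
Let $p$ be a prime, $d\geq2$ and $m=\lfloor d(p-1)/2\rfloor$.
\begin{enumerate}
\item Let $G$ be a non-abelian finite $p$-group with $\di G=d$. If $\om{Z(\Phi(G))}\leq Z_m(G)$, and in particular if $G$ has class at most $m$, then some non-inner automorphism of $G$ of order $p$ fixes $\Phi(G)$ elementwise.
\item There is a non-abelian finite $p$-group $G$ with $\di G=d$ and $\om{Z(\Phi(G))}\leq Z_{m+1}(G)$ which has no such automorphism.
\end{enumerate}
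\end{thm}
\begin{proof}
Part (1) follows from Theorem \ref{lower}(2). For $d\geq3$, part (2) follows from Theorem \ref{upper} with $k$ large enough. For $d=2$ we have $m+1=p$, and it follows from Theorem \ref{small}.
\end{proof}

\begin{thm}\label{main2}
For every prime $p$ we have $c(p,2)=p$. There is an absolute constant $C$ such that, for all primes $p$ and all $d\geq2$,
$$\Big|\,c(p,d)-\frac{d(p-1)}2-d\log_dp\,\Big|\leq C(1+\log_dp).$$
\end{thm}
\begin{proof}
Theorems \ref{lower}(3) and \ref{small} give $c(p,2)=p$, and so the estimate holds for $d=2$. Let $d\geq3$. Theorem \ref{lower}(3) gives
$$c(p,d)\geq m+(d-4)\log_dp-3 .$$

For the upper bound put
$$x=\log_{d-1}(8d^5p^{d+3}),\qquad k=\lceil x+\log_{d-1}(4x)\rceil .$$
Since $x\geq5$, we have $2\leq k\leq4x$, and hence $(d-1)^k\geq8kd^5p^{d+3}$. By Theorem \ref{upper}, $c(p,d)\leq m+k+2$. Now
$$d\log_{d-1}p-d\log_dp=\frac{d\log\big(d/(d-1)\big)}{\log(d-1)}\,\log_dp=O(\log_dp),$$
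so $x=d\log_dp+O(1+\log_dp)$. Also $x=O(dp)$, so $\log_{d-1}(4x)=O(1+\log_dp)$. All implied constants are absolute, and the result follows.
\end{proof}

We finish with the range of classes considered in \cite{AG}.

\begin{thm}\label{main3}
An exceptional $p$-group $G$ of class at most $3$ with $\di G=d$ exists if and only if $(p,d)$ is $(2,2)$, $(2,3)$ or $(3,2)$.
\end{thm}
\begin{proof}
Theorem \ref{small} provides a group in each of the three cases.

Conversely, let $G$ be exceptional of class at most $3$. We use the notation of Section 3, with $r=\di{Z(G)}$. Theorem \ref{lower} gives $m\leq2$, so either $(p,d)=(3,2)$, or $p=2$ and $d\leq5$. We must exclude $p=2$ with $d\in\{4,5\}$. In these cases $m=2$, the class is $3$, and Theorem \ref{lower}(2) gives
\begin{equation}\label{top}
\dim A/A_2\geq2r\quad\text{if }d=4,\qquad\dim A/A_2\geq5r\quad\text{if }d=5 .
\end{equation}

We first show that $\dim A/A_2<d$. The group $G/Z_2(G)$ is abelian and $d$-generated, of exponent $2^e>1$ say. If $\dim A/A_2\geq d$, then $A$ maps onto $\om{G/Z_2(G)}$. So for each $x\in G$ there is $a_x\in A$ with $x^{2^{e-1}}\equiv a_x$ modulo $Z_2(G)$. Triple commutators are multiplicative in each argument, and hence
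$$\theta(x,y,z):=[x,y,z]^{2^{e-1}}=[x^{2^{e-1}},y,z]=[a_x,y,z].$$
As $A$ is an elementary abelian module for the abelian group $V$, we have $\theta^2=1$, and $\theta$ is symmetric in $y$ and $z$. Also $\theta(y,x,z)=\theta(x,y,z)^{-1}$. So $\theta$ is symmetric in all three arguments, and the identity $[x,y,z][y,z,x][z,x,y]=1$ gives $\theta^3=1$. Thus $\theta=1$. This means that $x^{2^{e-1}}\in Z_2(G)$ for all $x$, contrary to the choice of $e$.

By \eqref{top} it follows that $d=4$ and $r=1$. By Theorem \ref{lower}(1) and Lemma \ref{layers}(1), we may identify $A$ with the annihilator in $R$ of some $f\in J$. Since $AJ^3=0$ and $s=4$,
\begin{equation}\label{square}
A\subseteq J^2 .
\end{equation}
As $p=2$, we have $f^2=0$, and so $f\in A$. If $f\in J^3$, then multiplication by $f$ maps the $4$-dimensional space $R_1$ into the $1$-dimensional space $J^4$. Then $A\cap R_1\neq0$, contrary to \eqref{square}. Hence $f\in J^2\setminus J^3$, and therefore $fJ^2=J^4$.

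Let $a$ be the element of $G$ corresponding to $f$. Choose $b\in G$ such that $bG'$ generates a maximal cyclic subgroup of $G/G'$ containing $aG'$. Then $bG'$ is not a square, so $b\notin\Phi(G)$. As $a$ is a power of $b$ modulo $G'$, we have $[a,b]\in\gamma_3(G)\leq Z(G)$. So if $\bar b$ is the image of $b$ in $V$, the element $\lambda=\bar b-1$ lies in $J\setminus J^2$ and satisfies $f\lambda\in J^4=fJ^2$. Thus $\lambda-u\in A$ for some $u\in J^2$, which again contradicts \eqref{square}.
\end{proof}

\begin{rem}\label{gap}
For $p=3$, the $2$-generator group of Theorem \ref{small} has order $3^9$ and class $3$. It has generators $g,b_0,b_1,b_2$, where the $b_i$ commute with each other and
\begin{gather*}
[b_0,g]=b_1,\qquad[b_1,g]=b_2,\qquad g^{27}=b_2,\\
b_0^9=b_1^3,\qquad b_1^9=b_2^3,\qquad b_2^9=1 .
\end{gather*}
This group contradicts Theorem 4.4 of \cite{AG}, which is quoted from \cite{AGW} in the same form in Lemma 3.5 of \cite{Ko}.

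In Case b of the proof in \cite{AG}, generators $x$ and $y$ are first chosen to satisfy a condition that is not symmetric in them. It is then assumed without loss of generality that $x^{3^\alpha}$ is a power of $y^{3^\alpha}$, where $3^\alpha$ is their common order modulo the centre. In the group above, $x=g$ and $y=b_0$ satisfy that condition with $\alpha=3$. But $x^{27}=b_2$ is not a power of $y^{27}=b_2^3$.

By Theorem \ref{main3}, the assertion of \cite{AG} holds for odd $p$ whenever $(p,\di G)\neq(3,2)$. The existence of some non-inner automorphism of order $p$ is not affected.
\end{rem}

\begin{thebibliography}{99}
\bibitem{A} A. Abdollahi, {\sl Powerful $p$-groups have non-inner automorphisms of order $p$ and some cohomology}, J. Algebra {\bf 323} (2010) 779--789.

\bibitem{AG} A. Abdollahi, M. Ghoraishi, {\sl Finite $p$-groups of class 3 with noninner automorphisms of order $p$}, arXiv:1110.6888 (2011).

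\bibitem{AGW} A. Abdollahi, M. Ghoraishi, B. Wilkens, {\sl Finite $p$-groups of class 3 have noninner automorphisms of order $p$}, Beitr. Algebra Geom. {\bf 54} (2013) 363--381.

\bibitem{BTK} N. G. de Bruijn, C. van Ebbenhorst Tengbergen, D. Kruyswijk, {\sl On the set of divisors of a number}, Nieuw Arch. Wiskunde (2) {\bf 23} (1951) 191--193.

\bibitem{DS} M. Deaconescu, G. Silberberg, {\sl Noninner automorphisms of order $p$ of finite $p$-groups}, J. Algebra {\bf 250} (2002) 283--287.

\bibitem{DM} H. Derksen, V. Makam, {\sl On non-commutative rank and tensor rank}, arXiv:1606.06701 (2016).

\bibitem{G} W. Gasch\"utz, {\sl Nichtabelsche $p$-Gruppen besitzen \"aussere $p$-Automorphismen}, J. Algebra {\bf 4} (1966) 1--2.

\bibitem{Gh} S. M. Ghoraishi, {\sl On noninner automorphisms of finite nonabelian $p$-groups}, Bull. Aust. Math. Soc. {\bf 89} (2014) 202--209.

\bibitem{Gh2} S. M. Ghoraishi, {\sl On noninner automorphisms of finite $p$-groups that fix the Frattini subgroup elementwise}, J. Algebra Appl. {\bf 17} (2018).

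\bibitem{H} L. H. Harper, {\sl The morphology of partially ordered sets}, J. Combin. Theory Ser. A {\bf 17} (1974) 44--58.

\bibitem{HK} W. N. Hsieh, D. J. Kleitman, {\sl Normalized matching in direct products of partial orders}, Studies in Appl. Math. {\bf 52} (1973) 285--289.

\bibitem{Ki} M. Y. K{\i}zmaz, {\sl Berkovich's conjecture on noninner automorphisms of order $p$}, arXiv:2611.29482 (2026).

\bibitem{Ko} P. Komma, {\sl Non-inner automorphisms of order $p$ in finite $p$-groups of coclass 4 and 5}, arXiv:2109.00335 (2021).

\bibitem{La} J. M. Landsberg, {\sl Nontriviality of equations and explicit tensors in $\mathbb C^m\otimes\mathbb C^m\otimes\mathbb C^m$ of border rank at least $2m-2$}, J. Pure Appl. Algebra {\bf 219} (2015) 3677--3684.

\bibitem{L} H. Liebeck, {\sl Outer automorphisms in nilpotent $p$-groups of class 2}, J. London Math. Soc. {\bf 40} (1965) 268--275.

\bibitem{Kbook} V. D. Mazurov, E. I. Khukhro (eds.), {\sl Unsolved Problems in Group Theory. The Kourovka Notebook}, No. 16, Institute of Mathematics, Novosibirsk, 2006.

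\bibitem{Re} C. Reutenauer, {\sl Free Lie Algebras}, Oxford University Press, 1993.

\bibitem{R} D. J. S. Robinson, {\sl A Course in the Theory of Groups}, 2nd ed., Springer, 1996.

\bibitem{S} P. Schmid, {\sl A cohomological property of regular $p$-groups}, Math. Z. {\bf 175} (1980) 1--3.

\bibitem{W} J. Watanabe, {\sl The Dilworth number of Artinian rings and finite posets with rank function}, Adv. Stud. Pure Math. {\bf 11} (1987) 303--312.
\end{thebibliography}
\end{document}
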